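# Absence of Conformal Invariance in Higher Derivative Shift Symmetric Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider all scalar theories with kinetic term $\phi(-\Box)^k\phi$, marginal shift symmetric interactions and a field of non negative canonical dimension. We show that none of their interacting fixed points in the $\varepsilon$ expansion is conformally invariant. The argument holds to all orders, uses no loop computation and does not assume that any operator is primary. It extends to the whole class a result known for one model, and reverses the conclusion of Safari, Stergiou, Vacca and Zanusso for their quartic and cubic families. For every $k$, we also obtain three critical exponents of the quartic family at next to leading order. The cubic family belongs to a two parameter set of fixed points for which we find the dimension of the field exactly.

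## 1. Introduction

Fixed points of the renormalization group (RG) are usually conformal, but without unitarity this is not guaranteed [1, 2]. Safari, Stergiou, Vacca and Zanusso [3] classified the shift symmetric scalar theories with kinetic term $\phi(-\Box)^k\phi$. They found fixed points for the interactions $(\partial\phi\cdot\partial\phi)^2$ and $(\partial\phi\cdot\partial\phi)\Box\phi$ and computed their leading exponents. From the trace of an improved energy momentum tensor, they concluded that both families are conformal at one loop.

Gimenez-Grau, Nakayama and Rychkov [4] later showed that the quartic model with $k=2$ is not conformal, because its shift current does not have the dimension $d-1$ of a conserved primary. They argued that this behavior is generic. That criterion alone does not decide the general case. The current may be a descendant, as it is in the free theory, and in the cubic models it is indeed a total derivative. It also has dimension $d-1$ if the exact dimension of $\phi$ vanishes.

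Our main result settles the question for the entire classification:

*No interacting fixed point in the $\varepsilon$ expansion of the theories classified in [3] is conformally invariant, whatever the value of $k$ and the number and form of the interactions.*

Shift symmetry makes the equation of motion a divergence. We show that, for a field of nonzero dimension, the conformal algebra turns an $n$-fold divergence into an $(n+1)$-fold one until $n=2k$, where only the free equation survives. Two earlier observations are related to this. Mauri and Katsnelson [5] noted that conformal and shift transformations of primary fields generate further shifts. Hinterbichler and Joyce [6] related polynomial shifts to equations of motion that are multiple divergences.

We also improve the critical data of [3]. As far as we know, higher orders are available only for $k=2$, from Delzescaux, Duclut, Mouhanna and Tissier [7] and from Anderson, Bateman, Herzog and Turok [8]. The latter also proved, for $k=2$, that the cubic vertex is never renormalized.

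Section 2 defines the theories and establishes two properties of their operators. Sections 3 and 4 treat the quartic and cubic families for general $k$. Section 5 proves the main result, using only Section 2. The loop integrals are collected in an appendix.

## 2. Shift symmetric theories and their local operators

### 2.1 The class of theories

We work in Euclidean signature with

$$S=\int d^dx\Big[\tfrac12\phi(-\Box)^k\phi+\sum_a g_aO_a\Big],\qquad d=d_c-\varepsilon,\qquad \delta=\frac d2-k . \tag{2.1}$$

The $O_a$ are scalar polynomials in the derivatives of $\phi$, of degree at least three and independent modulo total derivatives. They are marginal at $d=d_c$, where $\delta=\delta_c\ge0$. An interaction with $N$ fields therefore has

$$2l=2k-(N-2)\delta_c\le 2k \tag{2.2}$$

derivatives. All interactions needed for renormalization are included. This is the class of [3].

An interacting fixed point is a nonzero solution of $\beta_a=0$ in formal series of positive, possibly fractional, powers of $\varepsilon$. The coefficients may be complex. The field has dimension $\Delta=\delta+\gamma$, with $\gamma\to0$ as $\varepsilon\to0$. A statement such as $\Delta\neq0$ refers to the whole series.

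### 2.2 Renormalized operators

Local operators are minimally subtracted polynomials in $\phi$ and its derivatives. We allow linear combinations whose coefficients have poles in $\varepsilon$. Canonical dimensions are counted at $d=d_c$. We use the following standard properties of dimensional renormalization [9].

- Subtraction is linear and commutes with derivatives, divergences and shifts of $\phi$.
- Only operators of equal canonical dimension mix. The resulting dilatation generator $D$ obeys $[D,\partial_\mu]=\partial_\mu$, and its eigenvalues tend to the canonical dimensions as $\varepsilon\to0$.
- The operator $\mathcal E=\delta S/\delta\phi$ obeys the Schwinger–Dyson equations. It vanishes at separated points, and $D\mathcal E=(d-\Delta)\mathcal E$.

Shift symmetry gives $\mathcal E=\partial^\mu J_\mu$, with $J_\mu$ shift invariant. The flux of $J_\mu$ through a small sphere around an operator $O$ is $\partial O/\partial\phi$. Unless stated otherwise, equalities of operators are equalities of polynomials, without use of the equation of motion. We write $\simeq$ for equality up to total derivatives.

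We need two further facts.

**(a)** *Let $Y$ have no constant term and be symmetric in $\mu_1,\dots,\mu_r$, with possibly other indices. If $\partial^{\mu_1}\cdots\partial^{\mu_r}Y_{\mu_1\dots\mu_r}$ is an $(r+1)$-fold total derivative, then $Y\simeq0$.*

To see this, represent a term with $j$ fields by its symbol, a symmetric polynomial in the momenta $p_1,\dots,p_j$. Use the variables $p=\sum_ip_i$ and $q_i=p_i-p/j$. An operator is an $r$-fold total derivative exactly when its symbol is $O(p^r)$ at fixed $q_i$. Taylor expansion in $p$ then writes it as the $r$-fold divergence of a symmetric tensor. The hypothesis says that $p^{\mu_1}\cdots p^{\mu_r}Y_{\mu_1\dots\mu_r}(0,q)=0$ for all $p$. By symmetry $Y(0,q)=0$, which is the claim.

**(b)** *An operator of canonical dimension below $\delta_c+2k$ that vanishes at separated points is the zero polynomial.*

Suppose that $O\ne0$ is such an operator. Surrounding it with the flux of $J_\mu$ shows that $\partial O/\partial\phi$ also vanishes at separated points. After finitely many steps we may assume that $O$ is shift invariant and nonzero. It cannot be a constant.

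Normalize $O$ to have a finite nonzero limit as $\varepsilon\to0$, and choose a nonzero part of this limit with $j$ fields. As $\varepsilon\to0$, the connected correlator of $O$ with $j$ gradients $\partial\phi$ tends to the free correlator of that part.

Each field carries at least one and fewer than $2k$ derivatives. In each momentum the symbol is thus a combination of terms $h_\ell(p)(p^2)^i$, with $h_\ell$ harmonic of degree $\ell$, $i<k$ and $i+\ell>0$. Acting on the propagator, such a term gives a nonzero multiple of

$$\frac{\Gamma(\delta_c+i+\ell)}{\Gamma(k-i)}\,\frac{h_\ell(x)}{|x|^{2(\delta_c+i+\ell)}} .$$

These functions are linearly independent and decay at infinity, so their gradients are independent too. The correlator is nonzero, which is a contradiction.

## 3. Quartic models: $\varepsilon$-expansion beyond the leading order

We take the bare interaction $\frac{g_0}4(\partial\phi\cdot\partial\phi)^2$, with $d_c=4(k-1)$ and $k\ge 2$, and add the deformation $\frac{m_0}2\partial\phi\cdot\partial\phi$. As in [7], we regard the graphs as those of a quartic theory for the vector $\partial_\mu\phi$, with propagator $q_\mu q_\nu/|q|^{2k}$.

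Set $e=\varepsilon/2$ and $\nu=\delta+1=k-1-e$. The vertex acts on a symmetric tensor $t$ as $2g_0\Lambda$, where $\Lambda t=\mathbb 1\,\mathrm{tr}\,t+2t$. With $\hat n=q/|q|$, the one loop bubble is (Appendix A.1)

$$t\cdot\Pi(q)t\equiv\int\!\frac{d^dr}{(2\pi)^d}\frac{[r\,t\,(q-r)]^2}{|r|^{2k}|q-r|^{2k}}=2\kappa R\,|q|^{-\varepsilon}\;t\cdot\Big(\frac{\Lambda}{4e}+\Phi\Big)t , \tag{3.1}$$

where

$$t\cdot\Phi t=-(\hat nt\hat n)\,\mathrm{tr}\,t+\frac{\hat nt^2\hat n}{\nu}+(1+e)(\hat nt\hat n)^2,\qquad \kappa=\frac1{2(4\pi)^{d/2}\Gamma(\frac d2+2)},$$

$$R=\frac{\Gamma(1+e)\Gamma(k-e)^2\Gamma(2k-e)}{\Gamma(k)^2\Gamma(2k-2e)}=1+eh+O(e^2),\qquad h=H_{2k-1}-2H_{k-1}.$$

Here $H_j$ are the harmonic numbers.

### 3.1 Two loop $\beta$ function

The vertex and mass divergences are logarithmic, so a constant background $v=\partial\phi$ suffices. An insertion on a line contributes $\xi=m_0+g_0\big(v^2+2(v\cdot\hat n)^2\big)$. We cut off the momentum of every line with an insertion at $|q|>\mu$. Each subdivergence then multiplies the same regulated one loop graph as its counterterm.

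Write $\int'=\int_{|q|>\mu}\frac{d^dq}{(2\pi)^d}|q|^{4-4k}$. The tree, one loop, figure eight and sunset graphs give the potential

$$V=\frac{g_0}4v^4+\frac{m_0}2v^2-\frac14\int'\xi^2+\frac{g_0}4\,b\cdot\Lambda b+g_0^2\int'\xi\;t\cdot\Pi t , \tag{3.2}$$

with $b=\int'\xi\,\hat n\hat n$ and $t=(v\cdot\hat n)\mathbb 1+v\hat n+\hat nv$. Define

$$A=d^2+6d+20,\qquad A_m=(d+2)^2 .$$

For $|v|=1$ and $c=v\cdot\hat n$, the sunset contains

$$t\cdot\Big(\frac\Lambda{4e}+\Phi\Big)t=c^2\Big(\frac A{2\varepsilon}+3-3d+\frac{36}d\Big)+(1-c^2)\Big(\frac2\varepsilon+\frac4d\Big)+O(\varepsilon).$$

The angular averages are $\langle c^2\rangle=1/d$ and $\langle c^4\rangle=3/(d(d+2))$. The radial integrals are

$$\int'|q|^{-j\varepsilon}=\frac{d(d+2)\,\kappa\,\mu^{-(j+1)\varepsilon}}{(j+1)\varepsilon}.$$

Let $u_0=\kappa g_0\mu^{-\varepsilon}$, and denote the coefficients of $v^4/4$ and $v^2/2$ in $V$ by $\mu^\varepsilon\bar u/\kappa$ and $\bar m$. Up to finite terms in the last order,

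$$\bar u=u_0-\frac A\varepsilon u_0^2+\Big(\frac{A^2}{\varepsilon^2}+\frac W\varepsilon\Big)u_0^3,\qquad \frac{\bar m}{m_0}=1-\frac{A_m}\varepsilon u_0+\Big(\frac{A_m(A_m+A)}{2\varepsilon^2}+\frac{W_m}\varepsilon\Big)u_0^2 . \tag{3.3}$$

The figure eight contributes $d^4+10d^3+40d^2+80d+112$ and $(d+2)^4$ to the two double poles. The sunset supplies the rest, including

$$W=h\,(d^3+18d^2+80d+144)-12d^2-68d+288+\frac{1088}d,$$

$$W_m=\frac h2(d+2)^2(d+8)+\frac{2(d+2)(32+7d-3d^2)}d .$$

The double poles take the values required by the RG identically in $d$.

Let $Z$ be the inverse propagator divided by $|p|^{2k}$, evaluated at $|p|=\mu$. We define $u=\bar u/Z^2$, $m=\bar m/Z$ and

$$\gamma=-\tfrac12\mu\partial_\mu\log Z=(\gamma_2+\varepsilon\gamma_2')u^2+\gamma_3u^3+\dots$$

Differentiating (3.3) at fixed bare parameters gives

$$\beta(u)=-\varepsilon u+Au^2+Bu^3,\quad B=4\gamma_2-2W,\qquad \mu\partial_\mu\log m=A_mu+2(\gamma_2-W_m)u^2 . \tag{3.4}$$

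In this scheme $A$ and $A_m$ keep their dependence on $d=d_c-\varepsilon$.

### 3.2 Anomalous dimension and critical exponents

The two and three loop self energies are computed in Appendix A.2. Setting now $\nu=k-1$ and $d=d_c$, they give

$$\gamma_2=24(k-2)\Omega,\qquad \Omega=\frac{(-1)^{k-1}\Gamma(2k)^2}{\Gamma(k)\Gamma(3k-2)},$$

$$\gamma_2'=\frac{\gamma_2}2\big(3H_{3k-3}-2H_{2k-1}-H_{k-1}\big)-\frac{2\Omega(12\nu^2-7\nu+4)}{\nu^2}, \tag{3.5}$$

$$\gamma_3=-\gamma_2A\big(H_{3k-3}+H_{2k-1}-H_{2k-3}-H_{k-1}\big)+\frac{2\Omega\,\mathcal P(\nu)}{\nu^2(2\nu+1)},$$

where

$$\mathcal P(\nu)=-256\nu^6+1280\nu^5+464\nu^4-872\nu^3-324\nu^2+168\nu+80 .$$

Let $\omega=\beta'(u_*)$ and $\eta=2\gamma(u_*)$, and let $y$ be the scaling dimension of $m$. At the zero $u_*$ of (3.4), with all coefficients evaluated at $d_c$,

$$\omega=\varepsilon+\frac B{A^2}\varepsilon^2+O(\varepsilon^3),$$

$$y=2k-2-\frac{A_m}A\varepsilon+\Big[\partial_d\frac{A_m}A+\frac{A_mB}{A^3}+\frac{2(W_m-\gamma_2)}{A^2}\Big]\varepsilon^2+O(\varepsilon^3), \tag{3.6}$$

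$$\eta=\frac{2\gamma_2}{A^2}\varepsilon^2+\frac2{A^2}\Big[\gamma_2'+\frac{\gamma_3+4(d_c+3)\gamma_2}A-\frac{2\gamma_2B}{A^2}\Big]\varepsilon^3+O(\varepsilon^4).$$

The first two cases are:

| $k$ | $\omega$ | $y$ | $\eta$ |
|---|---|---|---|
| 2 | $\varepsilon+\frac1{45}\varepsilon^2$ | $2-\frac35\varepsilon+\frac{11}{150}\varepsilon^2$ | $\frac1{25}\varepsilon^3$ |
| 3 | $\varepsilon+\frac{1301}{3630}\varepsilon^2$ | $4-\frac{25}{33}\varepsilon+\frac{12475}{71874}\varepsilon^2$ | $\frac{10}{363}\varepsilon^2-\frac{4252}{131769}\varepsilon^3$ |

The row $k=2$ provides a check. For one field component, and with $g$ in units of $(4\pi)^2$, the results of [7] read $\beta=-\varepsilon g+5g^2+\frac59g^3$, $y=2-3g+\frac32g^2$ and $\eta=5g^3$. They give the same three exponents.

For general $k$ our leading RG functions agree with [3]. The fixed point value printed there as $\eta$ for $k>2$ is half of what those functions imply, and equals $\gamma$.

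## 4. Cubic and galileon models: exact exponents

The cubic interaction of [3] is the first of the galileons [10],

$$S_{\rm int}=\frac g{N!}\int d^dx\;\phi\,\delta^{\mu_1\dots\mu_{N-1}}_{\nu_1\dots\nu_{N-1}}\prod_{i=1}^{N-1}\partial_{\mu_i}\partial^{\nu_i}\phi , \tag{4.1}$$

where the generalized Kronecker symbol is a determinant of deltas. For $N=3$, $g$ is $-2$ times the coupling of [3]. One integration by parts brings (4.1) to the form (2.1), with

$$\delta_c+2=\frac{2(k-1)}{N-2},\qquad d_c=N(\delta_c+2)-2,\qquad k\ge N-1 .$$

We require $k-1$ to be coprime to $N-2$ for odd $N$, and to $(N-2)/2$ for even $N$. This is no restriction for $N=3,4$, and it allows infinitely many $k$ for each $N$.

### 4.1 Non renormalization of the vertex

We apply the known galileon argument [11, 8], which does not depend on the propagator. Up to a sign, the vertex is $g$ times the Gram determinant of any $N-1$ of its momenta. In a one particle irreducible loop graph we can omit an internal momentum at each vertex. Every external momentum then factors out quadratically, so the counterterms depend on $\phi$ only through $\partial\partial\phi$ and its derivatives.

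A marginal counterterm with $N'$ fields thus has $2N'+2j$ derivatives, with $j\ge0$ and

$$(N-N')\frac{k-1}{N-2}=j+1 .$$

Hence $N'<N$. For even $N$, the symmetry $\phi\to-\phi$ makes $N'$ even. The coprimality condition then excludes $3\le N'<N$, and only the kinetic term is renormalized. To all orders,

$$\beta(g)=g\Big(-\frac{N-2}2\,\varepsilon+N\gamma(g)\Big). \tag{4.2}$$

An insertion of $\int\partial\phi\cdot\partial\phi$ also needs no counterterm of its own, since its dimension is below that of two factors $\partial\partial\phi$.

### 4.2 Anomalous dimension

To find a zero of (4.2) we need the leading term of $\gamma(g)$. It comes from the self energy graph with two vertices and $L=N-2$ loops. Each vertex is $\pm g\,p^2\det(q_i^\perp\cdot q_j^\perp)$, where $q_i^\perp$ are the loop momenta projected orthogonally to $p$.

In terms of their Gram matrix, the measure of $L$ vectors in $d-1$ dimensions is proportional to

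$$\pi^{(d-1)L/2}\,\frac{\det(q^\perp_i\cdot q^\perp_j)^{(d-L-2)/2}}{\prod_{i=1}^L\Gamma(\frac{d-i}2)} .$$

The two determinants therefore shift $d$ to $d+4$, as in dimensional recurrence relations [12]. Including the factors of $2\pi$ in the measure, they leave the coefficient $(4\pi)^{2L}C$, where $C=\prod_{i=1}^L\frac14(d-i)(d+2-i)$.

What remains is a product of $N-1$ propagators in coordinate space. Its Fourier transform gives

$$\Sigma(p)=-\frac{g^2C}{(N-1)!\,(4\pi)^{Ld/2}}\Big[\frac{\Gamma(\delta+2)}{\Gamma(k)}\Big]^{N-1}\frac{\Gamma(2-k+L\varepsilon/2)}{\Gamma\big((N-1)(\delta+2)\big)}\,|p|^{2k-L\varepsilon}.$$

The coefficient of $-2|p|^{2k}\log|p|$ is

$$\gamma=\frac{(-1)^{k-1}\,C\,\Gamma(\delta_c+2)^{N-1}}{(N-1)!\,(4\pi)^{Ld_c/2}\,\Gamma(k-1)\Gamma(k)^{N-1}\Gamma(\frac{d_c}2+k)}\;g^2+O(g^3). \tag{4.3}$$

For $N=3$ this reproduces [3]. The coefficient never vanishes, because $d_c>L$. Thus (4.2) has a zero with $g_*=O(\sqrt\varepsilon)$, and at this zero, to all orders,

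$$\gamma=\frac{N-2}{2N}\,\varepsilon,\qquad \Delta=\frac{d+2}N-2,\qquad y=d-2\Delta-2=\frac{(N-2)(d+2)}N . \tag{4.4}$$

In particular, the one loop value $\gamma=\varepsilon/6$ of the cubic family is exact for every $k$.

## 5. Conformal invariance and the energy momentum tensor

We return to the general theory (2.1). We call a fixed point conformal if there are linear maps $K_\mu$ on its local operators, taken modulo those that vanish at separated points, with two properties.

First, they complete $P_\mu=\partial_\mu$, the rotations $M_{\mu\nu}$ and $D$ to the conformal algebra. In particular,

$$[D,K_\mu]=-K_\mu,\qquad [K_\mu,P_\nu]=2\delta_{\mu\nu}D-2M_{\mu\nu}, \tag{5.1}$$

where $M_{\mu\nu}V_\rho=\delta_{\nu\rho}V_\mu-\delta_{\mu\rho}V_\nu$ on each vector index. Second, the correlators obey the corresponding Ward identities at separated points.

Nothing else is assumed about $K_\mu$. When $\Delta=0$, correlators of the undifferentiated field depend on an infrared cutoff, and the definition refers as usual to the shift invariant operators.

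### 5.1 Fields of nonzero dimension

Assume that the fixed point is conformal and $\Delta\ne0$. We show by induction that, for all $1\le n\le2k$,

$$\mathcal E=P^{\mu_1}\cdots P^{\mu_n}X_{\mu_1\dots\mu_n} \tag{5.2}$$

for some symmetric local tensor $X$. For $n=1$ this is shift symmetry.

Suppose that (5.2) holds for some $n<2k$. Then $X$ has positive canonical dimension $\delta_c+2k-n$. Applying $D$ to (5.2) and using (a) gives

$$DX\simeq(d-\Delta-n)X .$$

Since $\mathcal E$ vanishes at separated points, so does $K_\mu\mathcal E$. We evaluate it by commuting $K_\mu$ through the $n$ derivatives.

Let $X^{(r)}$ be the $(n-r)$-fold divergence of $X$, which is symmetric of rank $r$, and let a prime denote the trace. The action of rotations gives

$$M_{\mu\nu}X^{(r)}_{\nu\alpha_2\dots\alpha_r}=(d+r-2)X^{(r)}_{\mu\alpha_2\dots\alpha_r}-\sum_{i=2}^r\delta_{\mu\alpha_i}X^{(r)\prime}_{\alpha_2\dots\hat\alpha_i\dots\alpha_r},$$

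where the hatted index is omitted. Up to $(n-r+1)$-fold total derivatives, $DX^{(r)}=(d-\Delta-r)X^{(r)}$. To the same accuracy,

$$[K_\mu,P_\nu]X^{(r)}_{\nu\alpha_2\dots\alpha_r}=-2(\Delta+2r-2)X^{(r)}_{\mu\alpha_2\dots\alpha_r}+2\sum_{i=2}^r\delta_{\mu\alpha_i}X^{(r)\prime}_{\alpha_2\dots\hat\alpha_i\dots\alpha_r}.$$

We contract this with $P^{\alpha_2}\cdots P^{\alpha_r}$ and sum over $r=1,\dots,n$. The term in which $K_\mu$ reaches $X$ is unknown, but it carries $n$ derivatives. We obtain

$$K_\mu\mathcal E=-n\,P^{\alpha_2}\cdots P^{\alpha_n}Y_{\mu\alpha_2\dots\alpha_n}+(n\text{-fold total derivative}), \tag{5.3}$$

$$Y_{\mu\alpha_2\dots\alpha_n}=2(\Delta+n-1)X_{\mu\alpha_2\dots\alpha_n}-\sum_{i=2}^n\delta_{\mu\alpha_i}X'_{\alpha_2\dots\hat\alpha_i\dots\alpha_n}. \tag{5.4}$$

The right hand side of (5.3) has canonical dimension $\delta_c+2k-1$ and vanishes at separated points. By (b) it is the zero polynomial, and then (a) gives $Y\simeq0$.

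For $n\ge2$, the trace of (5.4) over $\mu$ and $\alpha_2$ yields

$$(2\Delta+n-d)\,X'\simeq0 .$$

The coefficient equals $n-2k+2\gamma$, which is nonzero because $n<2k$ and $\gamma\to0$. Hence $X'\simeq0$. For $n=1$ there is no trace term. In both cases (5.4) reduces to

$$(\Delta+n-1)\,X\simeq0 .$$

For $n\ge2$ this coefficient tends to $\delta_c+n-1>0$. For $n=1$ it is $\Delta\ne0$. So $X$ is a total derivative, and (5.2) holds with $n+1$. This completes the induction.

At $n=2k$ we have learned that the symbol of $\mathcal E$ is $O(p^{2k})$ in the total momentum $p$. Consider its part with $N-1\ge2$ fields, which is homogeneous of the degree $2l\le2k$ given in (2.2).

- If $l<k$, this part vanishes.
- If $l=k$, it depends only on $p$, so it is a constant times $(p^2)^k$. Shift symmetry requires it to vanish when any one of the $N-1$ momenta is zero, so the constant is zero.

Thus $\delta S_{\rm int}/\delta\phi=0$, and all the couplings vanish. A conformal fixed point with $\Delta\ne0$ is free.

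### 5.2 Fields of zero dimension

The remaining case $\Delta=0$ requires $\delta_c=0$ and $\gamma=\varepsilon/2$. It cannot be discarded, since cubic couplings produce anomalous dimensions of order $\varepsilon$. We treat it through the dimension of the shift current, following the idea of [4] but allowing $J_\mu$ to be a descendant.

We prove a more general statement. *If $J_\mu$ and $\partial_\nu\phi$ belong to any system of operators that obeys the conformal Ward identities and has dimensions bounded below, then $\gamma=0$.*

The relation $\mathcal E=\partial^\mu J_\mu$ is preserved when we project $J_\mu$ onto the generalized eigenspace of $D$ with eigenvalue $d-1-\Delta$. Rotation invariance and the Schwinger–Dyson equation $\partial^\mu\langle J_\mu(x)\phi(0)\rangle=\delta^{(d)}(x)$ fix

$$\langle J_\mu(x)\,\partial_\nu\phi(0)\rangle=-\frac{\Gamma(d/2)}{2\pi^{d/2}}\;\partial_\nu\frac{x_\mu}{|x|^d}\ne0 . \tag{5.5}$$

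Start from this pair of operators. Replace a member of dimension $\lambda$ by its image under $K_\rho$ or $D-\lambda$ whenever the new pair still has a nonzero correlator. The process ends, because the dimensions are bounded below and $D-\lambda$ is nilpotent on each operator.

The final pair has dimensions $\Delta_1=d-1-\Delta-i$ and $\Delta_2=\Delta+1-j$, with $i,j$ integers. Its correlator $\mathcal G(x)\ne0$ obeys the same Ward identities as that of two primaries. The dilatation identity, and the special conformal identity contracted with $x^\rho$, are

$$(x\cdot\partial+\Delta_1+\Delta_2)\,\mathcal G=0,\qquad x^2(x\cdot\partial+2\Delta_1)\,\mathcal G=0 .$$

The spin term drops out of the second by antisymmetry. Hence $\Delta_1=\Delta_2$, and $d-2-2\Delta=2k-2-2\gamma$ is an integer. Since $\gamma\to0$, this forces $\gamma=0$.

This excludes $\gamma=\varepsilon/2$. Together with Section 5.1, it proves that **no interacting fixed point of (2.1) is conformally invariant**.

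### 5.3 Changing the set of operators

Keeping only the shift invariant operators does not restore conformal invariance. If $\gamma\neq0$, this follows from Section 5.2. If $\gamma=0$, then $\Delta\ne0$ and there is no shift invariant operator of dimension $\Delta$, so $K_\mu\partial_\nu\phi=0$. Applying $K_\mu$ to $P_\nu\partial_\rho\phi-P_\rho\partial_\nu\phi=0$ then gives

$$2\Delta\,(\delta_{\mu\nu}\partial_\rho\phi-\delta_{\mu\rho}\partial_\nu\phi)=0,$$

which is false.

One may also try to add operators, as can be done for Maxwell theory in $d\ne4$ [13]. By (3.6) and (4.4), all the quartic and galileon fixed points above have $\gamma\ne0$. Section 5.2 shows that they cannot be embedded in any conformal theory with dimensions bounded below, even a non unitary or logarithmic one.

### 5.4 The improved tensor

We finally locate the step that led to the opposite conclusion in [3]. For the quartic family, the tensor constructed there is the sum of terms conserved on shell and the term $-\partial_\rho(X^{\mu\rho\nu}+X^{\nu\rho\mu})$, in the notation of that paper. With $U_\mu=\phi^2\partial_\mu(\partial\phi\cdot\partial\phi)$, the last term is proportional to

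$$g\,(d-2k)\,\big(\partial_\mu U_\nu+\partial_\nu U_\mu-2\delta_{\mu\nu}\,\partial\cdot U\big).$$

The divergence of the bracket is $\partial^\mu(\partial_\mu U_\nu-\partial_\nu U_\mu)$. On the free solution $\phi=x_1+x_2^2$, its component $\nu=1$ equals $-16(x_1+3x_2^2)$.

The tensor therefore fails to be conserved at first order in $g$, and the vanishing of its trace does not imply conformal invariance. A term of the same type is used in [3] for the cubic family.

## 6. Conclusions

Among the theories (2.1), a perturbative fixed point is conformal only if it is free. For $\Delta\ne0$ the obstruction is algebraic: special conformal transformations force the equation of motion to be $\Box^k\phi=0$. For $\Delta=0$ it lies in the exact correlator (5.5). Sections 3 and 4 give infinitely many explicit fixed points with scale but not conformal invariance, with exponents known at next to leading order or exactly.

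All our statements concern formal series in $\varepsilon$. They do not establish that these fixed points exist at finite $\varepsilon$, nor do they exclude an enhanced symmetry at isolated values of $d$.

The argument for $\Delta=0$ also uses the invariance of the correlators. It leaves room for a spontaneously broken conformal symmetry with $\phi$ as the dilaton. This may be relevant to the perfect square theory of [8], which is related to conformally flat quadratic gravity.

## Appendix A. Loop integrals for the quartic models

### A.1 The bubble

Set $|q|=1$ in (3.1). Introduce a Feynman parameter $x$, with $w=x(1-x)$, and a proper time $\tau$. After the shift $r=xq+\ell$, the numerator is the square of

$$w\,\hat nt\hat n+(1-2x)\,\hat nt\ell-\ell t\ell .$$

Its Gaussian average, with variance $\sigma=1/(2\tau)$, is

$$w^2(\hat nt\hat n)^2+\sigma\big[(1-4w)\,\hat nt^2\hat n-2w\,(\hat nt\hat n)\,\mathrm{tr}\,t\big]+\sigma^2\,t\cdot\Lambda t .$$

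The measure is $(4\pi)^{-d/2}\Gamma(k)^{-2}\,w^{k-1}\tau^{1+e}\exp(-\tau w)\,dx\,d\tau$. The $\tau$ integral replaces $\sigma^j$ by $2^{-j}\Gamma(2+e-j)w^{j-2-e}$. Equation (3.1) then follows from $\int_0^1w^{\nu-1}dx=(4+2/\nu)\int_0^1w^\nu dx$.

### A.2 The self energy

In this subsection $\nu=k-1-e$, so that $d=4\nu+2e$. Let $t=\frac12(pq+qp)$, $\hat n=(p-q)/|p-q|$ and $\Pi=\Pi(p-q)$. Through three loops,

$$\Sigma(p)=\int\frac{d^dq}{(2\pi)^d\,|q|^{2k}}\;t\cdot\Big[-\frac{(2g_0)^2}6\Lambda\Pi\Lambda+\frac{(2g_0)^3}4\Lambda\Pi\Lambda\Pi\Lambda\Big]t .$$

The integrand is a combination of the five forms

$$(f_1,\dots,f_5)=\big((\mathrm{tr}\,t)^2,\ \mathrm{tr}\,t^2,\ (\hat nt\hat n)\,\mathrm{tr}\,t,\ \hat nt^2\hat n,\ (\hat nt\hat n)^2\big).$$

We integrate them against $|p-q|^{-2s}$ in coordinate space. Put $\rho=d-2s$ and $z=2\nu+1-2s$. Relative to the scalar transforms, the tensors are replaced as follows:

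$$qq\to\mathbb 1-2\nu\,\hat x\hat x,\qquad \hat n\hat n\to\frac{\mathbb 1-\rho\,\hat x\hat x}{2s},\qquad \hat n^4\to\frac{\{\mathbb 1\mathbb 1\}-\rho\{\mathbb 1\hat x\hat x\}+\rho(\rho+2)\hat x^4}{4s(s+1)}.$$

The braces denote sums of three and six distinct terms, respectively. Transforming back replaces $(p\cdot\hat x)^2$ by $p^2z/(\rho+2\nu)$. The normalization is fixed by the scalar integral with numerator $p^2q^2$. This gives

$$\int\frac{d^dq}{(2\pi)^d}\frac{f_i}{|q|^{2k}|p-q|^{2s}}=\kappa\,G_sE_i\,|p|^{2k-2e-2s},\qquad G_s=\frac{\Gamma(\frac d2+2)\Gamma(\nu)\Gamma(\frac d2-s)\Gamma(s-\nu)}{2\Gamma(k)\Gamma(1+s)\Gamma(\frac d2+\nu-s+1)},$$

$$E=\Big(sa_1,\ sa_2,\ \frac{a_1-\rho a_3}2,\ \frac{a_2-\rho a_4}2,\ \frac{a_1+2a_2+\rho^2a_3-4\rho a_4}{4(1+s)}\Big),$$

where

$$a_1=\rho+2\nu-2\nu z,\qquad a_2=\tfrac12\big[(d-2\nu)(\rho+2\nu)+a_1\big],$$

$$a_3=(1-2\nu)z,\qquad a_4=\tfrac14\big[(1-2\nu)(\rho+2\nu)+(d+2-6\nu)z\big].$$

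Next, $\Lambda^jt=2^jt+\lambda_j\mathbb 1\,\mathrm{tr}\,t$ with $\lambda_j=[(d+2)^j-2^j]/d$. Set $\zeta=1+e+1/\nu$. In the basis $f_i$, the quadratic forms we need are

$$\Lambda^j:\quad(\lambda_j,\ 2^j,\ 0,\ 0,\ 0),$$

$$\Lambda\Phi\Lambda:\quad\big(\zeta-d-2,\ 0,\ 4\zeta-2d-4,\ \tfrac4\nu,\ 4+4e\big),$$

$$\Lambda\Phi\Lambda^3:\quad\big(\lambda_3\zeta-(d+2)(d^2+5d+8),\ 0,\ (2\lambda_3+8)\zeta-(d+2)^3-4(d+2),\ \tfrac{16}\nu,\ 16+16e\big),$$

$$\Lambda\Phi\Lambda\Phi\Lambda\big|_{e=0}:\quad\big(*,\ *,\ 32\nu^2-16\nu-44+\tfrac4\nu+\tfrac{12}{\nu^2},\ \tfrac4{\nu^2},\ 16\nu^2-8\nu-12+\tfrac{16}\nu+\tfrac8{\nu^2}\big).$$

The starred entries are not needed, since $E_1$ and $E_2$ are $O(e)$.

We now expand in $e$ at fixed $\nu$. At two loops, contracting $\Lambda^3/(4e)+\Lambda\Phi\Lambda$ with $E$ at $s=e$ gives

$$F_2=(2\nu+1)\big[-72\nu^2(\nu-1)+e\,(72\nu^2-84\nu+48)\big]+O(e^2).$$

At three loops we take $s=2e$. Up to $O(e)$, the forms $\Lambda^5/(16e^2)$, $\Lambda\Phi\Lambda^3/(2e)$ and $\Lambda\Phi\Lambda\Phi\Lambda$ give respectively

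$$\frac{-128\nu^6-192\nu^5+160\nu^3+136\nu^2+48\nu}e+352\nu^4+640\nu^3+400\nu^2+112\nu-24,$$

$$\frac{-256\nu^6-192\nu^5+368\nu^3+104\nu^2-48\nu}e+640\nu^5+512\nu^4-304\nu^3-1008\nu^2+88\nu+320,$$

$$-256\nu^6+640\nu^5-176\nu^4-744\nu^3+284\nu^2+200\nu-56 .$$

Their sum is $F_3=A(d)F_2/(6e)+\mathcal P(\nu)+O(e)$. Therefore

$$Z=1-\tfrac43RG_eF_2\,u_0^2+8R^2G_{2e}F_3\,u_0^3,\qquad \gamma=\varepsilon\big(-\tfrac43RG_eF_2\,u_0^2+12R^2G_{2e}F_3\,u_0^3\big).$$

At fixed $k$, the gamma functions expand as

$$\varepsilon RG_e=\frac{\Omega}{4\nu^2(2\nu+1)}\Big[1+e\big(3H_{3k-3}-2H_{2k-1}-H_{k-1}\big)+O(e^2)\Big],$$

$$\frac{G_{2e}}{G_e}=\frac23\Big[1+e\big(H_{3k-3}-H_{2k-3}+H_{k-1}\big)+O(e^2)\Big].$$

Substituting $u_0=u+Au^2/\varepsilon+O(u^3)$ cancels the pole in $\gamma$ and leaves (3.5).

## References

[1] J. Polchinski, *Scale and conformal invariance in quantum field theory*, Nucl. Phys. B 303 (1988) 226.

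[2] Y. Nakayama, *Scale invariance vs conformal invariance*, Phys. Rept. 569 (2015) 1.

[3] M. Safari, A. Stergiou, G. P. Vacca and O. Zanusso, *Scale and conformal invariance in higher derivative shift symmetric theories*, JHEP 02 (2022) 034, arXiv:2112.01084.

[4] A. Gimenez-Grau, Y. Nakayama and S. Rychkov, *Scale without conformal invariance in dipolar ferromagnets*, Phys. Rev. B 110 (2024) 024421, arXiv:2309.02514, Section 5.6.

[5] A. Mauri and M. I. Katsnelson, *Scale without conformal invariance in membrane theory*, Nucl. Phys. B 969 (2021) 115482, arXiv:2104.06859.

[6] K. Hinterbichler and A. Joyce, *Goldstones with extended shift symmetries*, arXiv:1404.4047.

[7] L. Delzescaux, C. Duclut, D. Mouhanna and M. Tissier, *Auxiliary fields approach to shift-symmetric theories: the $\varphi^4$ derivative theory and the crumpled-to-flat transition of membranes at two-loop order*, arXiv:2307.00600.

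[8] M. Anderson, S. Bateman, F. Herzog and N. Turok, *On divergences in a four-derivative scalar field theory*, arXiv:2608.12210.

[9] J. C. Collins, *Normal products in dimensional regularization*, Nucl. Phys. B 92 (1975) 477; P. Breitenlohner and D. Maison, Commun. Math. Phys. 52 (1977) 11, 39 and 55.

[10] A. Nicolis, R. Rattazzi and E. Trincherini, *The galileon as a local modification of gravity*, Phys. Rev. D 79 (2009) 064036.

[11] M. A. Luty, M. Porrati and R. Rattazzi, JHEP 09 (2003) 029; K. Hinterbichler, M. Trodden and D. Wesley, Phys. Rev. D 82 (2010) 124018.

[12] O. V. Tarasov, *Connection between Feynman integrals having different values of the space-time dimension*, Phys. Rev. D 54 (1996) 6479.

[13] S. El-Showk, Y. Nakayama and S. Rychkov, *What Maxwell theory in $d\neq4$ teaches us about scale and conformal invariance*, Nucl. Phys. B 848 (2011) 578.
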